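\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z_{(2)}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\mm}{/\!/}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pt}[1]{\par\smallskip\noindent{\bf (#1)}\ }

\begin{document}

\title[Hurewicz maps and cyclic cohomology]{Powers of a bimodule, and a counterexample to Kuhn's conjecture on Hurewicz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


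\begin{abstract}
If the mod $p$ cohomology of a spectrum $X$ is finitely generated over the Steenrod algebra, a conjecture of Kuhn predicts that the Hurewicz map of the infinite loopspace $\Oi X$ vanishes above some Adams filtration. We disprove this at the prime 2, with a connective spectrum whose cohomology is cyclic.

The classes come from powers of the bimodule $I=\operatorname{fib}(T(n)\ra T(m))$, where the $T(n)$ are Ravenel's ring spectra. To see that their Hurewicz images are nonzero, we replace $\Si\Oi$ by an iterated composite of its quadratic approximation. A count of cells then lets us fit infinitely many examples inside $H\F$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a bounded below spectrum of finite type, let $A$ be the mod $p$ Steenrod algebra, and consider the Hurewicz map
$$h:\pi_*(X)\ra H_*(\Oi X;\mathbb F_p)$$
in positive degrees. Unlike its stable counterpart, $h$ can be nonzero on elements of positive Adams filtration.

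Kuhn and Pereira \cite{KP} construct the powers of an augmentation ideal from a filtration by bimodules, and show that these constructions compose. It follows that a composite of $s$ maps, each null on the linear quotient, lifts to the $2^s$th power. Applying this to $\Si\Oi X$, Kuhn \cite{K} proves that if $X$ is $(c-1)$--connected, with $c>0$, then $h$ kills elements of filtration $s$ in degrees below $cp^s$. He deduces that $h$ has finite image if $H^*(X;\mathbb F_p)$ is a finitely presented $A$--module. This fails for finitely generated modules, as $BP$ shows, and for those he makes the following conjecture \cite[\S1.2]{K}.
\begin{quote}
{\em If $H^*(X;\mathbb F_p)$ is finitely generated over $A$, then $h$ vanishes on all elements of sufficiently large Adams filtration.}
\end{quote}
For the sphere at 2, this is a weak form of Curtis' conjecture \cite{C}, a proof of which has recently been given in \cite{O}. The link between $h$ and Adams filtration goes back to Lannes and Zarati \cite{LZ}.

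We show that Kuhn's conjecture is false.

\begin{thm}\label{main}
There is a connective 2--local spectrum $\X$ of finite type with $H^*(\X;\F)$ a cyclic $A$--module, such that, for every $j\geq0$,
$$h:\pi_*(\Sigma^j\X)\ra H_*(\Oi\Sigma^j\X;\F)$$
is nonzero on elements of positive degree and arbitrarily large Adams filtration.
\end{thm}

We know of no earlier proof that such filtrations are unbounded, even when the spectrum is allowed to vary with the filtration. Odd primes are not treated here.

Our method iterates the quadratic stage of the augmentation ideal filtration studied in \cite{KP}, and uses it to prove nonvanishing. This stage is the fiber $\Pi Z$ of a natural map $Z\ra\Sigma D_2Z$. Maps from suspension spectra lift through every iterate of $\Pi$, and each iteration kills cohomology in negative degrees. A number of iterations depending only on $s$ will be enough for $\Pi\circ\dots\circ\Pi$ to stand in for $\Si\Oi$. The gain is that its cohomology is annihilated by certain long products of Steenrod operations. This iteration resembles the composition of constructions in \cite{KP}.

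Two ideas are borrowed. Mahowald, Ravenel, and Shick \cite{MRS} use relatives of $T(n)$ to isolate a commutative part of $A$. Proposition \ref{first} is a quantitative variant of the theorem that there are no essential maps from $H\F$ to a finite spectrum \cite{M}.

In \S\ref{general} we build one example for each filtration, and state the key nonvanishing theorem. In \S\ref{application} these examples are assembled into $\X$. The nonvanishing theorem is proved in \S\ref{deferred}, using an estimate which occupies Appendix \ref{app}.

\section{General results about modules over $T(n)$}\label{general}

\subsection{Our rings and modules}

All spectra and modules are 2--local, bounded below, and of finite type. We write $H=H\F$, and (co)homology is mod 2 unless coefficients are shown.

Ravenel's spectra $T(n)$ \cite[\S6.5]{R} are skeleta of $BP$ in the category of associative ring spectra, by a theorem of Beardsley and Lawson \cite{BL}. Thus there are maps of $E_1$--rings $T(1)\ra T(2)\ra\dots\ra BP$ which identify
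$$H_*(T(n);\Z)=\Z[z_1,\dots,z_n]\subset\Z[z_1,z_2,\dots]=H_*(BP;\Z),$$
where $|z_i|=2^{i+1}-2$. Mod 2, $H_*T(n)$ is the sub Hopf algebra $\F[\xi_1^2,\dots,\xi_n^2]$ of $A_*$.

Let $R=T(n)$. Modules are left modules unless we say otherwise. Given an $R$--module $M$, let $H_R^*M=\pi_{-*}F_R(M,H)$. This is a module over $B=H_R^*H$.

\begin{lem}\label{basic} The following hold, as do their analogues for right modules.
\pt{a} $B$ is the normal sub Hopf algebra of $A$ dual to $A_*/(\xi_1^2,\dots,\xi_n^2)$.
\pt{b} $H^*M=A\otimes_BH_R^*M$.
\pt{c} For a spectrum $Z$, $H_R^*(M\sm Z)=H_R^*M\otimes H^*Z$, with the diagonal action.
\pt{d} If the dimensions of the cells of $M$ lie in an interval of length $\delta$, then all elements of $B$ of degree greater than $\delta$ annihilate $H^*M$.
\end{lem}

\begin{proof}
As $A_*$ is free over $H_*R$, we have $\pi_*(H\sm_RH)=\F\otimes_{H_*R}A_*$, which gives (a). The natural map $A\otimes_BH_R^*M\ra H^*M$ is an isomorphism for $M=R$, and $A$ is free over $B$, so (b) follows by induction on cells. In particular $H_R^*M$ is a $B$--submodule of $H^*M$, and (c) follows from the Cartan formula. Finally, $B$ is stable under conjugation by $A$, which does not lower degrees. Thus $B^{>\delta}A\subset AB^{>\delta}$, and (d) follows from (b).
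\end{proof}

\subsection{Even modules and their skeleta}

Call $M$ {\em even} if $\pi_*(H\Z\sm_RM)$ is free over $\Z$ and concentrated in even degrees. Then $M$ has a cell structure with one cell for each basis element. For even $k$, let $M^{[k]}$ be the $k$--skeleton.

The cells of $M/M^{[k]}$ have dimension at least $k+2$. So a map from a $k$--dimensional module to $M$, or to $\Sigma M$, lifts uniquely up to homotopy to $M^{[k]}$, or to $\Sigma M^{[k]}$. It follows that a cofibration sequence of even modules restricts to a cofibration sequence of $k$--skeleta, compatibly as $k$ varies.

\subsection{Powers of a bimodule}

Let $T=T(m)$ with $m>n$, and let $I$ be the fiber of $R\ra T$, an $R$--bimodule. Put $I^0=R$, $I^{i+1}=I\sm_RI^i$, and $L_i=T\sm_RI^i$. There are cofibration sequences
$$I^{i+1}\ra I^i\ra L_i.$$
By the K\"unneth theorem, $\Sigma^iI^i=(T/R)^{\sm_Ri}$ is even, with cells indexed by $i$--tuples of nonconstant monomials in $z_{n+1},\dots,z_m$. Hence $\Sigma^iL_i$ is even too.

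\begin{notation}
For even $k\geq0$, let
$$V_i(k)=\Sigma^{-i}(\Sigma^iI^i)^{[k]},\qquad L_i(k)=\Sigma^{-i}(\Sigma^iL_i)^{[k]}.$$
Then $V_0(k)=R$, and $V_{i+1}(k)\ra V_i(k)\ra L_i(k)$ is a cofibration sequence.
\end{notation}

\begin{lem}\label{free}
$L_i$ is a free $T$--module, and $T\sm_RV_i(k)$ is a free summand of it.
\end{lem}

\begin{proof}
By evenness, $BP_*T\ra H_*(T;\Z)$ is onto. As $T\ra BP$ is $(2^{m+2}-3)$--connected, the generators $z_1,\dots,z_m$ lift to the ring $T_*T$. Taking products, $T_*(T^{\sm i})\ra H_*(T^{\sm i};\Z)$ is onto. The latter group surjects onto $\pi_*(H\Z\sm_R\Sigma^iI^i)$, so a basis of this lifts to $\pi_*(\Sigma^iL_i)$. The lifts define an equivalence from a free $T$--module. The projection of $T\sm_R\Sigma^iV_i(k)$ to the summands of dimension at most $k$ is also an equivalence. Both claims are checked after applying $H\Z\sm_T(-)$.
\end{proof}

\subsection{The basic examples}

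\begin{defn}
Given $s\geq1$ and even integers $d\geq k\geq0$, let
\begin{gather*}
X'=\Sigma^{d-s}F_R(V_{s-1}(k),R),\qquad X=\Sigma^{d-s}F_R(V_s(k),R),\\
Q=\Sigma^{d-s}F_R(V_s(k),T).
\end{gather*}
The maps $V_s(k)\ra V_{s-1}(k)\ra R\ra T$ and the unit of $R$ give maps
$$S^{d-s}\ra X'\ra X\ra Q.$$
Let $\alpha\in\pi_{d-s}(X)$ be the resulting class.
\end{defn}

\begin{prop}\label{block} These maps have the following properties.
\pt{a} $S^{d-s}\ra X'$ has Adams filtration at least $s-1$.
\pt{b} $Q$ is a wedge with one summand $\Sigma^{d-\beta}T$ for each cell of $\Sigma^sI^s$ of dimension $\beta\leq k$, and $X\ra Q$ is injective in homology.
\pt{c} $X'\ra Q$ is null.
\end{prop}

\begin{proof}
The homology of $F_R(V_i(k),R)$ is free over $H_*R$, and lies in degrees congruent to $i$ mod 2. So each map $F_R(V_i(k),R)\ra F_R(V_{i+1}(k),R)$ is zero in homology, proving (a). Part (b) follows from Lemma \ref{free} and the formula $H_*Q=H_*X\otimes_{H_*R}H_*T$.

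The multiplication of $T$ splits $T\ra T\sm_RT$, so $T\sm_RI^s\ra T\sm_RI^{s-1}$ is null. By Lemma \ref{free}, so is $T\sm_RV_s(k)\ra T\sm_RV_{s-1}(k)$. The map in (c) factors through a suspension of its $T$--linear dual.
\end{proof}

The heart of the paper is the next result, whose proof is postponed to \S\ref{deferred}.

\begin{thm}\label{spherical}
For each $s\geq1$ there are integers $\rho\geq1$ and $K\geq2^{\rho+4}$ with the following property. Let $\kappa$ be sufficiently large, let $n$ be sufficiently large in terms of $\kappa$, and put
\begin{equation}\label{params}
m=n+\rho,\qquad d=K2^{n+\kappa},\qquad k=d-2^{m+\kappa+3}.
\end{equation}
Then $\alpha$ has nonzero Hurewicz image in $H_*(\Oi\Sigma^jX)$ for $0\leq j<s$.
\end{thm}

\section{Application to spectra with cyclic cohomology}\label{application}

In Theorem \ref{spherical}, $\rho$ and $K$ do not depend on $\kappa$. So the number of summands of $Q$ is polynomial in $2^\kappa$. The supply of copies of $T$ inside $BP$ grows faster than this, and we now exploit the difference.

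\subsection{Subquotients of spectra}

\begin{defn}
Write $Y\preceq Z$ if there are maps $Z\la Z'\ra Y$, the first injective and the second surjective in homology.
\end{defn}

Suppose that $Z'\ra Y$ is surjective and $Y'\ra Y$ is injective in homology. By Mayer--Vietoris, the homotopy pullback satisfies
\begin{equation}\label{pullback}
H_*(Z'\times_YY')=H_*Z'\times_{H_*Y}H_*Y'.
\end{equation}
This injects into $H_*Z'$ and surjects onto $H_*Y'$, so $\preceq$ is transitive. It is also preserved by suspensions and wedges.

For a finite set $\sigma$ of nonnegative integers, let $\|\sigma\|=\sum_{a\in\sigma}(2^{a+1}-1)$.

\begin{lem}\label{supply} There are subquotients of the following kinds.
\pt{a} If there are $N$ monomials of degree $\gamma$ in $z_{m'+1},z_{m'+2},\dots$, then $\bigvee^N\Sigma^\gamma T(m')\preceq BP$.
\pt{b} If $\gamma$ is the degree of a monomial in $z_{m+1},\dots,z_{m'}$, then $\Sigma^\gamma T(m)\preceq T(m')$.
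\pt{c} If $\mathcal S$ is a family of finite sets, none contained in another, then $\bigvee_{\sigma\in\mathcal S}\Sigma^{\|\sigma\|}BP\preceq H$.
\end{lem}

\begin{proof}
For (a), regard $BP$ as an even $T(m')$--module, and use
$$BP\la BP^{[\gamma]}\ra BP^{[\gamma]}/BP^{[\gamma-2]}.$$
All the homology involved is even, so the long exact sequences are short exact. Part (b) is proved in the same way.

For (c), choose $v_0=2,v_1,\ldots\in\pi_*MU$ lifting the usual elements of $\pi_*BP$. Then $H$ is the colimit, over finite sets $\sigma$, of the smash products over $MU$ of $BP$ with the modules $MU/v_a$, $a\in\sigma$. So $H$ is built from cells $\Sigma^{\|\sigma\|}BP$, each attached to the cells indexed by proper subsets of $\sigma$. The wedge of all these cells has the same Poincar\'e series as $H$. Therefore inclusions of subcomplexes are injective in homology. Take the subcomplex on all subsets of members of $\mathcal S$, and collapse the cells not indexed by $\mathcal S$.
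\end{proof}

\begin{prop}\label{fit}
Fix $s,\rho,K$, and an integer $a_0\geq0$. Let $\kappa$ be a sufficiently large multiple of 8, let $n$ be sufficiently large in terms of $\kappa$, and define $Q$ using (\ref{params}). Then
$$Q\preceq\bigvee_{\sigma\in\mathcal S}\Sigma^{\|\sigma\|}BP$$
for a finite family $\mathcal S$ of nonempty finite subsets of $[a_0,\infty)$, none contained in another.
\end{prop}

\begin{proof}
By Proposition \ref{block}(b), $Q$ has at most $(K2^\kappa)^{\rho s}$ summands $\Sigma^\gamma T(m)$. Here $\gamma=d-\beta$, and $\beta\leq k$ is a sum of fewer than $K2^{\kappa-1}$ numbers $2^{t+1}-2$ with $t>n$. Thus, for large $n$,
$$\gamma=q2^{m+2}+x2^{n+2}+y,$$
with $2^\kappa\leq q\leq K2^\kappa$, $0\leq x<2^\rho$, $0\leq y\leq K2^\kappa$, and $y$ even.

We first obtain enough copies of a larger spectrum. Let $\kappa=8\lambda$ and $m'=m+4\lambda$. There are $2^{\lambda^2}$ monomials in $z_{m'+1},\dots,z_{m'+\lambda}$ with all exponents less than $2^\lambda$. Their degrees have the form
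$$\gamma'=q'2^{m+2}-2f',\qquad 0\leq q'<2^{6\lambda},\quad 0\leq f'<2^{2\lambda}.$$
Some such $\gamma'$ occurs at least $2^{\lambda^2-8\lambda}$ times, and we fix it. For large $\kappa$, this multiplicity exceeds the number of summands of $Q$.

Next we choose $\mathcal S$. Given $\gamma$, let $y'$ be the multiple of $2^{\kappa-3}$ with $2^{\kappa-3}\leq y'-y<2^{\kappa-2}$. The pair $(x,y')$ takes at most $N=2^\rho(8K+2)$ values. For each value, take the set of all $a$ such that $2^{a+1}$ occurs in the binary expansion of $x2^{n+2}+y'$. These $a$ are at least $\kappa-4$, which we may assume exceeds $a_0+2N$. Adjoin one or two elements of $[a_0,a_0+2N)$, used for no other pair, to get a set $\sigma$ of even cardinality. None of these sets contains another, and
$$\|\sigma\|=x2^{n+2}+y'+\varepsilon,$$
where $\varepsilon$ is even and is bounded independently of $\kappa$ and $n$.

Now
$$\gamma-\|\sigma\|-\gamma'=(q-q')2^{m+2}-2f,\qquad\text{where } 2f=y'-y+\varepsilon-2f'.$$
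For large $\kappa$ we have $2^{\kappa-5}\leq f\leq2^{\kappa-2}\leq q-q'$. The number $q-q'$ is a sum of at most $K2^{4\lambda+1}+4\lambda\leq f$ powers of 2 less than $2^{4\lambda}$. Repeatedly splitting a term in half, we write it as a sum of exactly $f$ such powers. So $\gamma-\|\sigma\|-\gamma'$ is the degree of a monomial in $z_{m+1},\dots,z_{m'}$, and Lemma \ref{supply}(b) gives
$$\Sigma^\gamma T(m)\preceq\Sigma^{\|\sigma\|+\gamma'}T(m').$$
By Lemma \ref{supply}(a), $\Sigma^{\|\sigma\|}BP$ supplies a separate copy of the right side for every summand of $Q$.
\end{proof}

\subsection{Construction of the counterexample}

\begin{proof}[Proof of Theorem \ref{main}]
For $s=1,2,\dots$ in turn, choose $X'_s\ra X_s\ra Q_s$ so that Theorem \ref{spherical} and Proposition \ref{fit} both apply. At each stage take $a_0$ larger than all elements of the sets used before. Lemma \ref{supply}(c) then shows that $\bigvee_sQ_s\preceq H$, say by maps $H\la Z\ra\bigvee_sQ_s$. Define
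$$\X=Z\times_{\bigvee_sQ_s}\bigvee_sX_s.$$
This has finite type, since the connectivities of $X_s$ and $Q_s$ tend to infinity. By (\ref{pullback}) and Proposition \ref{block}(b), $\X\ra Z\ra H$ is injective in homology. Thus $\X$ is connective and $H^*\X$ is a quotient of $A$.

By Proposition \ref{block}(c), $X_s'\ra X_s$ lifts to $\X$. By Proposition \ref{block}(a), we obtain a class in $\pi_*\X$ of filtration at least $s-1$ which maps to $\alpha$ under $\X\ra X_s$. By naturality and Theorem \ref{spherical}, it has nonzero Hurewicz image in $H_*(\Oi\Sigma^j\X)$ whenever $s>j$.
\end{proof}

\section{Deferred proofs}\label{deferred}

It remains to prove Theorem \ref{spherical}. We would like to map into $R$--modules with cohomology $B\mm\Lambda=B\otimes_\Lambda\F$, for suitable exterior algebras $\Lambda\subset B$. We do not claim that these exist, but we construct a tower which approximates them well enough.

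\subsection{Constants and exterior algebras}

Fix $s$. Let $b_i=2^{i+1}-2$, so that $b_{i+1}=2b_i+2$. Put $\ell=b_{3s+1}$ and $g=16^\ell+1$. Choose, in this order,
\begin{equation}\label{constants}
\rho>16^\ell\big((\ell+2)2^{\ell g}+g+10\big),\qquad \kappa>\ell\rho,\qquad n\geq2^{\rho+\kappa+\ell g}+\ell.
\end{equation}
Let $m=n+\rho$ and $\mu_j=m+\kappa+jg$, and set
$$d=\rho2^{\mu_{b_{s+1}}-2},\qquad k=d-2^{\mu_0+3},\qquad k'=d+(\ell+2)2^{\mu_\ell}.$$
This agrees with (\ref{params}) for $K=\rho2^{\rho+b_{s+1}g-2}$.

Let $P_t^r\in A$ be the Milnor basis element dual to $\xi_t^{2^r}$. It has degree $2^{t+r}-2^r$. For $0\leq j\leq\ell$, let $\E_j\subset B$ be generated by the $P^r_t$ with $n<t\leq m$ and $t+r\leq\mu_j$. These all have $r\leq n$. By Milnor's product formula \cite{Mi}, $\E_j$ is therefore exterior on these generators, and each monomial in them is a Milnor basis element. It is a sub Hopf algebra, and it vanishes in degrees $\geq\rho2^{\mu_j+1}$.

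\begin{notation}
Let $\Lambda_j\subset\E_j$ be the subalgebra on the generators with $r\geq\kappa-j\rho$, and let $\omega_j$ be the product of these generators. For $j\geq1$, let $\theta_j$ be the product of the $g\rho$ generators with $\mu_{j-1}<t+r\leq\mu_j$.
\end{notation}

Note that $B$ is free over $\Lambda_j$, that $\Lambda_{j-1}\subset\Lambda_j$, that $\theta_j\omega_{j-1}$ divides $\omega_j$, and that $|\omega_j|\geq\rho2^{\mu_j-1}$. We write $H^*(\Lambda_j;-)=\Ext^*_{\Lambda_j}(\F,-)$, and call elements of $H^0$ {\em invariant}. A free $\Lambda_j$--module has no higher cohomology and no Tate cohomology. Its invariants are the multiples of $\omega_j$.

Let $U_i=H_R^*(\Sigma^iL_i)$ and $J_i=H_R^*(\Sigma^iI^i)$. Then $J_0=\F$, and there are exact sequences
\begin{equation}\label{ses}
0\ra J_{i+1}\ra U_i\ra J_i\ra0.
\end{equation}
For a graded module $U$, we write $U^{\leq p}=U/U^{>p}$.

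\begin{lem}\label{algebra} Let $N$ be the cohomology of a spectrum.
\pt{a} $U_i\otimes N$ is free over $\Lambda_j$.
\pt{b} Let $\Delta\geq\rho2^{\mu_j+1}$. Then $U_i^{>p}\otimes N\ra U_i^{>p-\Delta}\otimes N$ is zero in the Tate cohomology of $\Lambda_j$. So is $J_i^{>p}\otimes N\ra J_i^{>p-i\Delta}\otimes N$, if $p\geq i\Delta$.
\pt{c} If $\theta_jN=0$, every $\Lambda_j$--invariant element of $J_{i+1}\otimes N$ lies in $\omega_{j-1}(J_{i+1}\otimes N)$.
\end{lem}

\begin{proof}
By Lemma \ref{free}, $U_i$ is a sum of shifts of $H_R^*T$. This is the quotient algebra of $B$ dual to $\F[\xi_{n+1}^2,\dots,\xi_m^2]$, whose generators are primitive because $m\leq2n$. So it is exterior on the $P_t^r$ with $n<t\leq m$ and $r\geq1$, while the $P_t^0$ act as zero. Thus $U_i$ is a free module over the quotient of $\E_j$ by the $P^0_t$, and hence over $\Lambda_j$. Filtering $N$ by degree proves (a).

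Choose a basis of $U_i$ over this quotient, and let $U'$ be the $\E_j$--submodule generated by the basis elements of degree greater than $p-\Delta$. Then $U_i^{>p}\subset U'\subset U_i^{>p-\Delta}$, and $U'\otimes N$ is free over $\Lambda_j$ as before. This proves the first part of (b). The second follows by induction on $i$ from (\ref{ses}), as $J_0^{>p}=0$ for $p\geq0$.

For (c), write $\Lambda_j=\Lambda_{j-1}\otimes\Lambda'$ and $\omega_j=\omega_{j-1}\omega'$, so that $\omega'N=0$. The complex $(U_\bullet\otimes N,\partial)$ is a free resolution of $N$. An invariant element of $J_{i+1}\otimes N\subset U_i\otimes N$ has the form $\omega_jx$, where $x$ represents a class in $\Tor_i^{\Lambda_j}(\F,N)$. Then $\omega'x$ represents the image of this class in
$$\Tor_i^{\Lambda_j}(\Lambda',N)=\Tor_i^{\Lambda_{j-1}}(\F,N)$$
under the map induced by $\omega':\F\ra\Lambda'$.

That map is zero. Indeed, let $F$ and $F'$ be the minimal resolutions of $\F$ over $\Lambda_{j-1}$ and $\Lambda'$. Then $\omega'$ lifts to a map of resolutions $F\otimes F'\ra F\otimes\Lambda'$ with all entries $0$ or $\omega'$, and this vanishes on tensoring with $N$. So $\omega'x\equiv\partial y$ modulo the augmentation ideal of $\Lambda_{j-1}$, for some $y$, and $\omega_jx=\omega_{j-1}\partial y$.
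\end{proof}

\subsection{A tower of test modules}

\begin{lem}\label{gap}
Let $1\leq j\leq\ell$. Let $\delta$ be a sum of at least one and at most $j+2$ degrees of generators of $\Lambda_{j-1}$, repetitions allowed, minus an integer $e\in[0,j]$. Then $B\mm\Lambda_j$ is zero in degree $\delta$.
\end{lem}

\begin{proof}
Write $\delta=C-F$, where $C=\sum2^{t+r}$ and $F=e+\sum2^r$, summed over the given generators. Then
$$C\leq2^{\mu_j},\qquad F\geq C/2^m,\qquad F\geq2^{\kappa-(j-1)\rho}.$$
Suppose that $B\mm\Lambda_j$ is nonzero in degree $\delta$. Its Poincar\'e series shows that $\delta$ is a sum of degrees of distinct elements $P^r_t\in B$ not in $\Lambda_j$. Those with $t\leq n$ have $r=0$, and contribute some $\tau\leq2^{n+1}-n-2$. The others contribute $C'-F'$, where $C'=\sum2^{t+r}\leq2\delta$ and $F'=\sum2^r$.

By (\ref{constants}), $F$ and $F'$ are at most $n$. So $C-C'=\tau+F-F'$ has absolute value less than $2^{n+1}$. It is divisible by $2^{n+1}$, whence $C'=C$ and $F'\geq F$.

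The terms with $t>m$ contribute at most $C/2^{m+1}\leq F/2$ to $F'$. Those with $n<t\leq m$ have $2^{t+r}\leq C\leq2^{\mu_j}$. As they are not in $\Lambda_j$, they have $r<\kappa-j\rho$, and contribute less than $\rho2^{\kappa-j\rho}\leq F/2$. Thus $F'<F$, a contradiction.
\end{proof}

We use the Adams spectral sequence in $R$--modules, with $E_2$--term $\Ext_B(H_R^*P,H_R^*M)$, to study maps $M\ra P$.

\begin{prop}\label{tower}
There are maps of $R$--modules
$$R\ra P_\ell\ra\dots\ra P_1\ra P_0=H$$
factoring the unit, with the following properties. Let $\iota\in H_R^0P_j$ be the class of the map to $H$.
\pt{a} $H_R^*P_j\ra H_R^*P_{j+1}$ factors through a map $\pi_j:H_R^*P_j\ra B\mm\Lambda_j$ with $\pi_j(\iota)=1$.
\pt{b} Every map to a suspension of $P_j$ of Adams filtration greater than $j$ is null.
\pt{c} If $M$ is a suspension of $L_i\sm Z$, every $B$--linear map $H_R^*P_j\ra H_R^*M$ is induced by a map $M\ra P_j$.
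\end{prop}

\begin{proof}
Write $M_j=H_R^*P_j$. We construct $P_j$ by induction, with the following hypothesis. Each $\Tor_a^B(\F,M_j)$ is finite dimensional. Apart from $\iota\in\Tor_0$, it lies in degrees which are sums of between $1$ and $a+j+1$ degrees of generators of $\Lambda_{j-1}$, minus an integer in $[0,j]$. For $M_0=B$ there is nothing to check.

By Lemma \ref{gap}, $B\mm\Lambda_j$ vanishes in the degrees of all relations, and all generators but $\iota$, in a minimal presentation of $M_j$. This gives $\pi_j$. Let $F\ra\ker\pi_j$ be a minimal free cover, with kernel $F'$. Realize it by a map from $P_j$ to a finite wedge of suspensions of $H$, and let $P_{j+1}$ be the fiber. The unit lifts, since $F$ lies in positive degrees. There is an exact sequence
$$0\ra B\mm\Lambda_j\ra M_{j+1}\ra\Sigma^{-1}F'\ra0.$$
Now $\Tor^B_a(\F,B\mm\Lambda_j)=\Tor^{\Lambda_j}_a(\F,\F)$ lies in degrees which are sums of $a$ degrees of generators of $\Lambda_j$. Also $\Tor^B_a(\F,F')=\Tor^B_{a+1}(\F,\ker\pi_j)$ is built from subquotients of $\Tor^B_{a+1}(\F,M_j)$ and $\Tor^B_{a+2}(\F,B\mm\Lambda_j)$. This completes the induction, and proves (a).

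Part (b) holds because $P_j$ is built in $j+1$ steps from wedges of suspensions of $H$. For (c), Lemma \ref{algebra}(a) gives $\Ext_B^{a}(B\mm\Lambda_j,H_R^*M)=0$ for $a>0$. This vanishing holds for free modules, and passes to extensions and to kernels of surjections. So it holds for every $M_j$. The Adams spectral sequence, which converges as $P_j$ is $H$--nilpotent, is thus concentrated on the zero line.
\end{proof}

Naturality of the spectral sequence and part (a) have the following consequence.

\begin{lem}\label{jump}
Let $f:M\ra\Sigma^eP_{j+1}$ have filtration at least $a$. Suppose that $M'\ra M$ kills all classes in $H^a(\Lambda_j;H_R^*M)$ represented by cochains which raise degree by $e-a$. Then the composite $M'\ra\Sigma^eP_j$ has filtration at least $a+1$. \qed
\end{lem}

\subsection{Two vanishing results}

Let $W(p)$ be the cofiber of $V_s(p)\ra R$. It has a filtration with the $s$ quotients $L_i(p)$, $0\leq i<s$. Call a map of spectra {\em negatively trivial} if it is zero in cohomology in negative degrees.

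Our first result uses the upper part of the tower, where $|\omega_j|$ exceeds $d$.

\begin{prop}\label{first}
Let $Z'\ra Z$ be a composite of $2\ell$ negatively trivial maps. Let $d'\in\{d,d+1\}$ and $v\in\{s+1,2s+1\}$. Then every map $W(k')\sm Z\ra\Sigma^{d'}P_{b_{v+s}}$ induces the null map $W(k')\sm Z'\ra\Sigma^{d'}P_{b_v}$.
\end{prop}

\begin{proof}
Let $j\geq b_{s+1}$, $a\leq\ell$, $i<s$, and $e=d'+i\leq d+s$. With $N$ the cohomology of a spectrum, consider the exact sequence
$$H^a(\Lambda_j;U_i\otimes N)\ra H^a(\Lambda_j;U_i^{\leq k'}\otimes N)\ra H^{a+1}(\Lambda_j;U_i^{>k'}\otimes N)$$
in the internal degree of Lemma \ref{jump}. We claim that a negatively trivial map kills both outer groups.

On the right, a cochain sends generators of the minimal resolution to elements of degree at most $e+(a+1)2^{\mu_\ell}\leq k'$. Such elements lie in $U_i^{>k'}\otimes N^{<0}$. The group on the left is zero unless $a=0$. In that case it consists of elements $\omega_jx$ of degree $e$. Since $|\omega_j|\geq2d>e$, we have $x\in U_i\otimes N^{<0}$. This proves the claim, so two negatively trivial maps kill the middle group.

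Now take a map $L_i(k')\sm Z\ra\Sigma^{d'}P_{b_{u+1}}$ with $v\leq u<v+s$. By Lemma \ref{jump}, its filtration rises each time we move one step down the tower and use two of our maps. After $b_u+2$ steps we arrive at $P_{b_u}$, where it is null by Proposition \ref{tower}(b).

Apply this to the restriction of the given map to the bottom piece of the filtration of $W(k')$. The resulting map factors through the quotient by that piece, and we repeat. After $s$ rounds the map is null, and we have used $2(b_{v+s}-b_v)\leq2\ell$ negatively trivial maps.
\end{proof}

Our second result uses the lower part of the tower, where $|\omega_j|$ is much smaller than $k$.

\begin{prop}\label{second}
Suppose that $\theta_jH^*Z=0$ for $1\leq j\leq b_s$. If $f:R\sm Z\ra\Sigma^dP_{b_s}$ is null on $V_s(k)\sm Z$, then $f^*\iota=0$.
\end{prop}

\begin{proof}
Let $N=H^*Z$ and $\Delta=\rho2^{\mu_{b_s}+1}$. Let $1\leq i<s$, and suppose that $f$, pushed down to $P_{b_{i+1}}$, is null on $V_{i+1}(p)\sm Z$. We show that $f$, pushed down to $P_{b_i}$, is null on $V_i(p-(i+1+b_i)\Delta)\sm Z$.

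Put $j=2b_i+1$. The restriction of $f$ to $V_i(p)\sm Z$ factors through a map
$$\phi:L_i(p)\sm Z\ra\Sigma^dP_{j+1}.$$
By Proposition \ref{tower}(a), $\phi^*\iota\in U_i^{\leq p}\otimes N$ is $\Lambda_j$--invariant. It lies in $J_{i+1}^{\leq p}\otimes N$, because $V_i(p)\ra R$ is zero in $H_R^*$. The obstruction to lifting it to an invariant of $J_{i+1}\otimes N$ belongs to $H^1(\Lambda_j;J_{i+1}^{>p}\otimes N)$. By Lemma \ref{algebra}(b), a lift exists once $p$ is lowered to $p'=p-(i+1)\Delta$. By Lemma \ref{algebra}(c), this lift is the image of $\omega_{j-1}y$ for some $y\in U_{i+1}\otimes N$.

Compose $\pi_{j-1}$ with the map $B\mm\Lambda_{j-1}\ra U_{i+1}\otimes N$ sending $1$ to $\omega_{j-1}y$. By Proposition \ref{tower}(c), this is induced by a map
$$\psi:\Sigma L_{i+1}\sm Z\ra\Sigma^dP_{j-1}.$$
Let $\partial$ be the composite $L_i(p')\ra L_i\ra\Sigma I^{i+1}\ra\Sigma L_{i+1}$. By construction,
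$$\phi-\psi\partial:L_i(p')\sm Z\ra\Sigma^dP_{j-1}=\Sigma^dP_{2b_i}$$
is zero in $H_R^*$, so it has filtration at least 1. It still restricts to $f$ on $V_i(p')\sm Z$, since $\partial$ is null there.

For $a\geq1$ and $j'\leq b_s$, we have
$$H^a(\Lambda_{j'};U_i^{\leq p'}\otimes N)=H^{a+1}(\Lambda_{j'};U_i^{>p'}\otimes N),$$
and this group is killed by lowering $p'$ by $\Delta$. Apply Lemma \ref{jump} $b_i$ times. We find that $\phi-\psi\partial$ has filtration greater than $b_i$ as a map $L_i(p'-b_i\Delta)\sm Z\ra\Sigma^dP_{b_i}$. So it is null, as required.

By descending induction, $f$ pushed down to $P_2$ is null on some $V_1(p)\sm Z$, and so extends to a map $\phi$ on $L_0(p)\sm Z$. After lowering $p$ by $\Delta$, the $\Lambda_1$--invariant $\phi^*\iota$ lifts to an invariant of the free module $U_0\otimes N$, and is thus a multiple of $\omega_1$. Hence $f^*\iota\in\omega_1N=0$.

In all, we have lowered $k$ by at most $s(s+b_s)\Delta$. This is less than $d/2=2^{2^{s+1}g-4}\Delta\leq k$, so all the skeleta used are defined.
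\end{proof}

\subsection{Iterating the quadratic stage}

Let $D_2Z=(Z\sm Z)_{hC_2}$, and let $\Pi Z$ be the fiber of the natural map
$$\delta:Z\ra(Z\sm Z)^{tC_2}\ra\Sigma D_2Z$$
given by the Tate diagonal \cite[\S III.1]{NS}. This is the quadratic Goodwillie approximation of $\Si\Oi$. The next lemma is known; compare \cite{JW,KM}.

\begin{lem}\label{quadratic}
Every map from a suspension spectrum to $Z$ lifts to $\Pi Z$, and $\Pi Z\ra Z$ is negatively trivial.
\end{lem}

\begin{proof}
On a suspension spectrum, the Tate diagonal factors through the homotopy fixed points \cite[Lem.~IV.3.1]{NS}, so $\delta$ is null. Naturality gives the first statement.

For the second, it suffices to show that the fundamental class of $\Sigma^{-i}H$ lies in the image of $\delta^*$ when $i>0$. On the bottom cell, $\delta$ is a shift of the standard map $S^{-1}\ra\mathbb RP_{-i}^\infty$, which is nonzero in cohomology \cite{L,JW}. Now use that $H^*D_2(\Sigma^{-i}H)\ra H^*D_2(S^{-i})$ is onto.
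\end{proof}

The following estimate is proved in the appendix.

\begin{prop}\label{small}
Let $G$ be a finite right $R$--module whose cells have dimensions in an interval of length $k'-k$. Then $\theta_jH^*(\Pi^{2\ell}G)=0$ for $1\leq j\leq\ell$.
\end{prop}

\subsection{Proof of Theorem \ref{spherical}}

For an $R$--module $P$, put
$$Y_P=F_R(W(k'),\Sigma^dP),\qquad C_P=F_R(W(k),\Sigma^dP).$$
Restriction gives a cofibration sequence
$$Y_P\ra C_P\ra G_P\ra\Sigma Y_P,$$
natural in $P$. We omit the subscript when $P=R$. Then $G$ is a suspension of the dual of $V_s(k')/V_s(k)$, so Proposition \ref{small} applies to it.

Let $Z_0=\Si\Oi C$, with counit $\epsilon:Z_0\ra C$. We claim that
\begin{equation}\label{null}
Z_0\xrightarrow{\ \epsilon\ }C\ra\Sigma^dR\ra\Sigma^dH
\end{equation}
is null. Let $Z=\Pi^{2\ell}G$, $P'=P_{b_{2s+1}}$, and $P''=P_{b_{s+1}}$.

By Lemma \ref{quadratic}, $Z_0\ra C\ra G$ lifts to $\lambda:Z_0\ra Z$. By the same lemma and Proposition \ref{first}, the composite
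$$Z\ra G\ra\Sigma Y\ra\Sigma Y_{P_\ell}\ra\Sigma Y_{P'}$$
is null. So $Z\ra G_{P'}$ lifts to a map $\chi:Z\ra C_{P'}$.

The two maps $\epsilon,\chi\lambda:Z_0\ra C_{P'}$ agree in $G_{P'}$, so their difference lifts to $Y_{P'}$. The identity of $Z_0$ is negatively trivial, so this lift dies in $Y_{P''}$ by Proposition \ref{first}. Thus $\epsilon$ and $\chi\lambda$ agree in $C_{P''}$, and (\ref{null}) factors through
$$Z\xrightarrow{\ \chi\ }C_{P''}\ra\Sigma^dP''\ra\Sigma^dP_{b_s}\ra\Sigma^dH.$$
The corresponding map $R\sm Z\ra\Sigma^dP_{b_s}$ extends over $W(k)\sm Z$, and so is null on $V_s(k)\sm Z$. The claim now follows from Propositions \ref{second} and \ref{small}.

The fiber of $C\ra\Sigma^dR$ is $\Sigma^{s-1}X$. It maps to the fiber $E$ of $C\ra\Sigma^dH$, and $\alpha$ maps to the image of the generator of $\pi_{d-1}(\Sigma^{d-1}H)$. As (\ref{null}) is null, the principal fibration
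$$K(\F,d-1)\ra\Oi E\ra\Oi C$$
is trivial. Projection to its fiber gives a class in $H^{d-1}(\Oi\Sigma^{s-1}X)$ which is nonzero on $\alpha$. This proves the theorem for $j=s-1$. The other cases follow, since the homology suspension commutes with Hurewicz maps. \qed

\appendix

\section{Proof of Proposition \ref{small}}\label{app}

Fix $j$. Give the generator $P_t^r$ of $\E_j$ the {\em weight}
$$\min(1,\,2^{t+r-\mu_{j-1}-1}),$$
and give a nonzero monomial the sum of the weights of its factors. Then $\theta_j$ has weight $g\rho$. For an $\E_j$--module $N$, let $\nu(N)$ be the largest weight of a monomial acting nontrivially on $N$, with $\nu(0)=0$. We must show that $\nu(H^*\Pi^{2\ell}G)<g\rho$.

\begin{lem}\label{nu} The function $\nu$ satisfies the following inequalities.
\pt{a} If $0\ra N'\ra N\ra N''\ra0$ is exact, then $\nu(N)\leq\nu(N')+\nu(N'')+1$.
\pt{b} $\nu(N\otimes N')\leq\nu(N)+\nu(N')$.
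\pt{c} $\nu(\F[u^{\pm1}])\leq\rho+g$, where $|u|=1$.
\pt{d} $\nu(H^*G)\leq(\ell+2)2^{\ell g}+8$.
\end{lem}

\begin{proof}
Generators have weight at most 1. So a monomial of weight greater than $\nu(N')+\nu(N'')+1$ is the product of one of weight greater than $\nu(N')$ and one of weight greater than $\nu(N'')$. This proves (a).

The monomials are the Milnor basis elements $Sq(E)$ in $\E_j$, and their factors correspond to the binary digits of the entries of $E$. In binary addition, a carry replaces two equal digits by one of at most twice the weight. So the weight of $Sq(E'+E'')$ is at most the sum of the weights of $Sq(E')$ and $Sq(E'')$. Since $Sq(E)$ has coproduct $\sum_{E'+E''=E}Sq(E')\otimes Sq(E'')$, (b) follows.

The coaction of the dual of $\E_j$ sends $u^i$ to
$$u^i\prod_r\Big(1+\sum_{n<t\leq m}\xi_t^{2^r}u^{2^r(2^t-1)}\Big),$$
where $r$ runs over the positions of the nonzero 2--adic digits of $i$. So a monomial acting nontrivially has at most one factor $P_t^r$ for each $r$. There are $\rho+g-1$ values of $r$ with $\mu_{j-1}-m<r<\mu_j-n$, and each contributes at most 1. Larger values do not occur, and smaller ones together contribute at most $\frac12+\frac14+\cdots$. This proves (c).

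A monomial of weight $w$ has degree at least $2^{\mu_{j-1}}w\geq2^{\mu_0}w$. By Lemma \ref{basic}(d), $\nu(H^*G)\leq(k'-k)/2^{\mu_0}$, which is (d).
\end{proof}

Let $Z$ be a spectrum and $N=H^*Z$. By Steenrod's calculation, the cokernel of the transfer $N\otimes N\ra H^*D_2Z$ embeds, as an $A$--module, in the completed tensor product $\F[u^{\pm1}]\mathbin{\widehat\otimes}N$, by
$$u^iP(x)\mapsto\sum_au^{i+|x|-a}\otimes Sq^ax.$$
When $\Sigma^pZ$ is a suspension spectrum, this map is induced by the diagonal $\mathbb RP^\infty_{-p}\sm Z\ra D_2Z$. The general case follows by passing to finite skeleta.

Parts (a)--(c) of Lemma \ref{nu} now give $\nu(H^*D_2Z)\leq3\nu(N)+\rho+g+1$. The fibration sequence $D_2Z\ra\Pi Z\ra Z$ then gives
$$\nu(H^*\Pi Z)\leq4\nu(H^*Z)+\rho+g+2.$$
Iterating $2\ell$ times, and using Lemma \ref{nu}(d) and (\ref{constants}), we conclude that
$$\nu(H^*\Pi^{2\ell}G)\leq16^\ell\big((\ell+2)2^{\ell g}+\rho+g+10\big)<(16^\ell+1)\rho=g\rho.$$
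This completes the proof. \qed

\end{document}
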